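# HADRONIC DISTRIBUTIONS AROUND THE ENERGY FLOW OF A JET, AT SMALL AND FINITE $x$, THROUGH RELATIVE ORDER $\alpha_s^{3/2}$

Claude

*Autonomous unpublished manuscript*

**Abstract**: The double differential distribution of hadrons around the energy flow of a quark or gluon jet, and their inclusive $k_\perp$ distribution, are expressed through the inclusive spectra of two color-singlet decays. The relation is complete through relative order $\alpha_s^{3/2}$ and holds from the hump-backed plateau up to finite $x$. It contains no infrared cutoff and no normalization constant. Earlier small $x$ results were complete at order $\sqrt{\alpha_s}$ and partial at order $\alpha_s$. We also give the complete order $\alpha_s$ color current in terms of the $e^+e^-$ spectrum alone. Known one-loop and two-loop results are recovered as checks.

*Keywords: perturbative QCD, jets, color coherence, energy correlators*

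## 1. INTRODUCTION

The angular distribution of hadrons around the energy flow of a jet was first studied in the double logarithmic approximation [1]. Pérez-Ramos and Machet [2] calculated it in the Modified Leading Logarithmic Approximation (MLLA), which brings corrections of relative order $\sqrt{\alpha_s}$. They used the limiting spectrum and found corrections large enough to restrict their predictions to $\ln(1/x)\ge 2.5$.

With Arleo [3], they then left the limiting spectrum and added the order $\alpha_s$ terms due to energy conservation (NMLLA); see [4] for multiplicities. As stated in [3], these terms are only part of that order.

Two neighboring problems have progressed since.

- The small-angle factorization of the energy-energy correlator [5] has been extended to general energy weights, with one-loop jet functions [6]. This controls our observable at finite $x$, but does not resum the double logarithms of $x$.
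- These logarithms have been resummed to high orders for one-particle observables [7–11]. In particular, [10] treats the multiplicity, integrated over $x$, around the standard recoil-sensitive jet axis.

To our knowledge, the distributions of [2] have not been calculated at small $x$ beyond [3].

We complete their order $\alpha_s$ and obtain all of their order $\alpha_s^{3/2}$, in a form that also holds at finite $x$. The result is given by (4) and (24). The method is to study the difference between the full spectrum of an event and the part of it which follows the energy flow. Only finite angles contribute to this difference, so that tree-level matrix elements and boost invariance determine it. Fixing a collinear quantity from finite angles is the idea behind the sum rules used in [5]. The expansion in the number of hard emissions is akin to that of [12].

The work is divided in the following way.

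- Section 2 defines the observable and states the factorization properties that we take as inputs.
- Section 3 derives the general formula.
- Section 4 gives the color current at small $x$ and compares it with [2, 3].
- Section 5 deals with the inclusive $k_\perp$ distribution.
- Three appendices contain the three-parton densities, the integrals, and independent checks.

## 2. THE OBSERVABLE AND ITS FACTORIZATION

### 2.1 Notations and order counting

A hadron carries the fraction $x$ of the energy $E$ of a jet of opening angle $\Theta_0$. At the angle $\Theta$ we set
$$\ell=\ln(1/x),\qquad y=\ln(k_\perp/\Lambda_{QCD}),\qquad k_\perp=xE\Theta .$$
We write $a=\alpha_s/2\pi$, $\gamma_0^2=4N_ca$, $\bar z=1-z$ and $\zeta_n=\zeta(n)$. The Casimir of a parton $A$ is $C_A$, with $C_q=C_F$ and $C_g=N_c$. Finally,
$$T_R=n_f/2,\qquad \rho=C_F/N_c,\qquad \tau=T_R/N_c,\qquad \sigma=\tau(1-2\rho).$$

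Two physical spectra serve as references:

- $D_q(\ell,y)$ is $\frac12\,dn/d\ell$ in $e^+e^-\to$ hadrons, with light flavors treated alike;
- $D_g(\ell,y)$ is the same quantity in the decay of a scalar coupled to $G^a_{\mu\nu}G^{a\mu\nu}$.

For a total energy $Q$, their arguments are defined by $x=2E_h/Q$ and $y=\ln(xQ/\Lambda_{QCD})$. A prime denotes $\partial_y$ at fixed $\ell$, and a subscript $\ell$ denotes $\partial_\ell$ at fixed $y$. We abbreviate
$$D[z]\equiv D(\ell+\ln z,\,y),$$
which vanishes for $z<x$.

We take $y\gg1$, $\ell$ at most of order $y$, and $x$ not close to 1. The usual counting [1] is then
$$\partial_y=O(\gamma_0),\qquad \partial_\ell\partial_y=O(\gamma_0^2),\qquad D_q'-\rho D_g'=O(\gamma_0^2).\tag{1}$$
All orders are relative to $D$. On the plateau one also has $\partial_\ell=O(\gamma_0)$. At finite $x$, $\partial_\ell=O(1)$ and $\partial_y=O(\gamma_0^2)$. Section 3 uses only (1), and so covers both regions.

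Powers of $\Lambda_{QCD}/k_\perp$ and of $\Theta/\Theta_0$ are neglected.

### 2.2 The energy flow

Let $X(h,\Theta)$ be the fraction of $E$ carried by all hadrons within an angle $\Theta$ of the hadron $h$, including $h$. The distribution of [2] is
$$\frac{d^2N}{d\ell\,d\ln\Theta}=\frac{dF}{d\ln\Theta},\qquad F=\Big\langle\sum_h\delta(\ell-\ell_h)\,X(h,\Theta)\Big\rangle_{\rm per\ jet}.\tag{2}$$
Our $F$ is called $xF$ there.

### 2.3 Inputs

We use three standard properties of perturbative QCD, which we do not prove again.

**(I) Collinear factorization** [5, 6]. For $\Theta\ll\Theta_0$,
$$F=\sum_A\int_0^1du\,u\,H^A(u,\mu)\,\mathcal J_A(\ell+\ln u,y;\mu).\tag{3}$$
Here $H^A$ is the $\overline{\rm MS}$ coefficient function for inclusive hadron production in the jet sample. It obeys time-like DGLAP evolution and $\sum_A\int du\,uH^A=1$. The function $\mathcal J_A$ is process independent.

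Equation (3) is the inverse Mellin transform of the factorization of the correlator with weights $E_1^mE_2$. It holds at each order in $\alpha_s$ and each $x$, hence for each tower of logarithms of $x$. Because of the weight $u$, no small $u$ resummation is needed in $H^A$.

Let $J_A$ be $\mathcal J_A$ at its own scale $\mu=uE\Theta$. The $\mu$ independence of (3) fixes the change of scale to $\mu=E\Theta$:
$$F=\sum_A\int_0^1du\,u\,H^A(u,E\Theta)\Big\{J_A[u]-2a\ln u\sum_B\int_0^1dz\,zP_A^B(z)\big(J_B[uz]-J_A[u]\big)\Big\}+O(a^2).\tag{4}$$
The splitting functions $P_A^B$ are listed in appendix A. At this accuracy $H^A$ is the one-loop coefficient function, evolved from $E\Theta_0$ with the two-loop kernels [13]. The unknown is $J_A$.

**(II) Soft factorization** [14]. Radiation from two back-to-back partons $A$ with transverse momenta below $\mu_s\ll Q$ is that of two light-like Wilson lines. It is invariant under boosts along their axis. With $t=\sin^2(\theta/2)$, the resulting hadron density therefore has the form
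$$dn=f_A\Big(\ln\frac{\mu_s}{k_\perp},\,\ln\frac{k_\perp}{\Lambda_{QCD}}\Big)\,d\ell\,\frac{dt}{t\bar t}.\tag{5}$$
In section 4 only, we also use Casimir scaling, $f_q=\rho f_g$. By non-Abelian exponentiation [15], it holds until quartic Casimirs appear at four loops.

**(III) Particle flow at first order in $\gamma_0$** [1, 16]. Consider a color-singlet set of hard partons with energies $x_iQ/2$. Up to $O(\gamma_0^2)$, a narrow cone $t<t_c$ around parton $i$ contains the spectrum
$$D_i[x_i]+\frac{C_i}{2N_c}D_g'\,\ln t_c .\tag{6}$$
Outside these cones, the flow in the direction $n$ is
$$\frac{D_g'}{2N_c}\sum_{i<k}C_{ik}\,\frac{t_{ik}}{t_{in}t_{kn}}\,\frac{d\Omega_n}{4\pi},\qquad C_{ik}=-\mathbf T_i\cdot\mathbf T_k .\tag{7}$$
Each antenna integrates to $2\ln(t_{ik}/t_c)$. No constant accompanies $\ln t_c$ in (6), because two back-to-back partons must give $2D_A$ in total. Comparing (5) with (7) shows that $f_A=O(\gamma_0)$.

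## 3. THE DOUBLE DIFFERENTIAL DISTRIBUTION: GENERAL FORMULA

### 3.1 Reduction to finite angles

Since $J_A$ is universal, we may determine it in the reference decay $A$ itself. In this section $E=Q/2$ and $y=\ln(xQ/\Lambda_{QCD})$. From (2), one has exactly
$$D_A-F_A=\langle U\rangle,\qquad U=\frac12\sum_h\delta(\ell-\ell_h)\,\big[1-X(h,\Theta)\big],\tag{8}$$
where the sum runs over the whole event.

Put $t_\Theta=\sin^2(\Theta/2)$ and $L=\ln t_\Theta$. We drop powers of $t_\Theta$ and count $L$ as $O(1)$. At each order in $\gamma_0$, $F_A=F_A^{(0)}+LF_A^{(1)}+\dots$ is then a polynomial in $L$.

The value $L=0$ corresponds to $E\Theta=Q$ in (4). Calling $c_A^B$ the one-loop coefficient functions of the decay (appendix A), we get, up to $O(a^2)$,
$$F_A^{(0)}=J_A+a\sum_B\int_0^1dz\,z\,c_A^B\,\big(J_B[z]-J_A\big),\tag{9}$$
$$F_A^{(1)}=\frac12\,\partial_yF_A^{(0)}-a\sum_B\int_0^1dz\,z\,P_A^B\,\big(J_B[z]-J_A\big).\tag{10}$$

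We now calculate $\langle U\rangle$. A splitting at an angle much smaller than $\Theta$ does not change $X$. By coherence, it does not change the radiation at angles of order $\Theta$ or larger. In a two-jet configuration, the hadrons inside the jets have weight $1-X=0$.

Choose $\mu_s=\delta Q$ with $\delta^2\ll t_\Theta$, drop powers of $\delta$, and count $\ln\delta$ as $O(1)$. Each emission above $\mu_s$ at an angle $\gtrsim\Theta$ then costs a factor $a$ without a large logarithm. Hence
$$\langle U\rangle=U_{\rm soft}+a\int_{k_\perp>\mu_s}dW_A\,(U_3-U_2)+O(a^2).\tag{11}$$
Here $U_{\rm soft}$ comes from (5), $a\,dW_A$ is the tree-level three-parton probability, and $U_n$ is the mean of $U$ for $n$ hard partons. The term $-U_2$ is the virtual correction, fixed by unitarity. Because of the factor $a$, (III) gives $U_3-U_2$ with the accuracy required.

### 3.2 One hard emission

For hard partons, $U=\frac12\big(N_{\rm tot}-\sum_jx_jN_j\big)$, where $N_j$ is the spectrum within $\Theta$ of parton $j$. Since $\sum_iC_i=2\sum_{i<k}C_{ik}$, (6) and (7) give
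$$N_{\rm tot}=\sum_iD_i[x_i]+\frac{D_g'}{N_c}\sum_{i<k}C_{ik}\ln t_{ik}.$$
For an isolated parton, $N_j$ is (6) with $t_c=t_\Theta$. Thus $U_2=-C_AD_g'L/2N_c$, and three well separated partons give
$$U_3-U_2=\frac12\sum_i\bar x_iD_i[x_i]+\frac{D_g'}{2N_c}\Big[\sum_{i<k}C_{ik}\ln t_{ik}-\frac L2\Big(\sum_jx_jC_j-2C_A\Big)\Big].\tag{12}$$

**The edge of the cone.** Let two partons be at $t_{ij}=\xi t_\Theta$, with $\xi=O(1)$. The azimuthal average of $1/t_{in}$ around $j$ is $1/|t_{jn}-t_{ij}|$. Integrating (7) and adding (6), one finds that the coefficient of $D_g'/2N_c$ in $N_j$ is
$$\begin{aligned}&C_jL+C_i\,b(\xi), &&b(\xi)=-\ln(1-1/\xi), &&\xi>1,\\ &C_AL+2C_{ij}\ln t_{ij}+C_i\,b(\xi), &&b(\xi)=\ln(1-\xi), &&\xi<1.\end{aligned}\tag{13}$$
Use $x_i+x_j=1$. Apart from the terms in $b$, $U_3-U_2$ equals (12) for $\xi>1$ and vanishes for $\xi<1$. The terms in $b$ add
$$-\frac{D_g'}{4N_c}\,(x_jC_i+x_iC_j)\,b(\xi).$$
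They are integrated with the measure $d\xi/\xi$, and
$$\int_0^\infty\frac{d\xi}{\xi}\,b(\xi)=0,\qquad\int_0^\infty\frac{d\xi}{\xi}\,b(\xi)\ln\xi=2\zeta_3 .$$
They therefore survive only through the cutoff $z>\delta/\sqrt{\xi t_\Theta}$ on the energy fraction of a soft gluon. Summing over the two jets gives
$$U_{\rm edge}=2\cdot2aC_A\int_0^\infty\frac{d\xi}{\xi}\,\ln\frac{\sqrt{\xi t_\Theta}}{\delta}\,\Big(-\frac14D_g'\,b(\xi)\Big)=-\zeta_3\,aC_AD_g'.\tag{14}$$

**The resolved region.** It remains to integrate (12) over $t_{ik}>t_\Theta$. We do so with the energy cutoff $z>\delta$; the next subsection accounts for this change of cutoff. The first term of (12) gives
$$a\sum_B\int_\delta^1dz\,\bar z\,\big[R_A^B-P_A^B\,(L+\ln\bar z)\big]D_B[z],\tag{15}$$
with $R_A^B$ given in appendix A. The other two terms involve
$$\frac12\int dW_A\sum_{i<k}C_{ik}\ln t_{ik}=I_A+(\dots)L^2,\qquad \int dW_A\Big(\sum_jx_jC_j-2C_A\Big)=K_A+(\dots)L .\tag{16}$$
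The first integral has no term linear in $L$. Appendix B gives
$$\begin{gathered}I_A=N_cC_A\big[\zeta_2(\ln\delta+s_A)+\zeta_3-4\eta_A\big],\\ K_q=\frac{14}{9}C_F(N_c-C_F),\qquad K_g=-\frac79T_R(N_c-C_F).\end{gathered}\tag{17}$$
Here $s_q=\frac34$ and $s_g=\frac{11}{12}+\frac\sigma3$ are the usual MLLA constants. The numbers $\eta_A$ are written in (25).

### 3.3 Soft radiation

Let $h=\frac12\ln(t\bar t)$. A hadron at $t$ has $k_\perp=xQe^h$. From (5) and the symmetry $t\leftrightarrow\bar t$,
$$U_{\rm soft}=\int_{t_\Theta}^1\frac{dt}{t}\,f_A(\ell+\ln\delta-h,\;y+h).\tag{18}$$

For a soft gluon, $dW_A\to2C_A\,\frac{dz}{z}\frac{dt}{t\bar t}$ and (12) becomes $\frac12D_g(\ell+\ln z,y+h)$. Near its cutoff, the hard term of (11) is thus
$$2aC_A\int_{t_\Theta}^1\frac{dt}{t}\int_{\delta e^{-h}}\frac{dz}{z}\,D_g(\ell+\ln z,\,y+h).$$
The sum (11) is independent of $\delta$ for every $t_\Theta$, and so is (14). The derivative of $f_A$ with respect to its first argument is therefore
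$$\partial_1f_A=2aC_AD_g+O(\gamma_0^4).\tag{19}$$

By (19), removing $-h$ from the first argument in (18) is compensated by lowering the cutoff of the resolved hard term from $\delta e^{-h}$ to $\delta$. This is the change made in (15) and (16).

We then expand in $h$ in the second argument, and use
$$\int_0^1\frac{dt}t\ln\bar t=-\zeta_2,\qquad\int_0^1\frac{dt}t\,\big(2\ln t\ln\bar t+\ln^2\bar t\big)=4\zeta_3 .$$
With $f_A$ evaluated at $(\ell+\ln\delta,y)$, the soft term becomes
$$-Lf_A-\Big(\frac{L^2}{4}+\frac{\zeta_2}{2}\Big)f_A'-\Big(\frac{L^3}{24}-\frac{\zeta_3}{2}\Big)f_A''+O(\gamma_0^4).\tag{20}$$

### 3.4 The result

We insert (14), (15), (16) and (20) into (8). The equations of this subsection hold up to $O(\gamma_0^4)$. The terms independent of $L$ give
$$D_A-F_A^{(0)}=-\frac{\zeta_2}{2}f_A'+\frac{\zeta_3}{2}f_A''+a\sum_B\int_0^1dz\,\bar z\,\big(R_A^B-P_A^B\ln\bar z\big)D_B[z]+a\Big(\frac{I_A}{N_c}-\zeta_3C_A\Big)D_g'.\tag{21}$$
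The integral converges at $z=0$. The right-hand side is $O(\gamma_0^2)$, so that $J_A=D_A+O(\gamma_0^2)$. We may thus replace $J$ by $D$ in every term multiplied by $a$.

The terms linear in $L$, combined with (10), give
$$\frac12\,\partial_yF_A^{(0)}=f_A+a\sum_B\int_\delta^1dz\,P_A^B\,\big(D_B[z]-zD_A\big)+\frac{aK_A}{4N_c}D_g'.\tag{22}$$
This equation eliminates the unknown $f_A$. Differentiate it with respect to $y$. By (1), $D_B'[z]$ can be replaced by $C_BD_g'/N_c$ under the integral, and
$$\sum_B\int_\delta^1dz\,P_A^B\,(C_B-zC_A)=-2N_cC_A(\ln\delta+s_A).$$
Hence
$$f_A'=\frac12D_A''+2aC_A(\ln\delta+s_A)D_g',\qquad f_A''=\frac12D_A'''.\tag{23}$$

When (17) and (23) are put into (21), the terms in $\ln\delta+s_A$ cancel, and the cutoff disappears as it must. Using (9), we obtain
$$\boxed{\begin{aligned}J_A={}&D_A+\frac{\zeta_2}{4}D_A''-\frac{\zeta_3}{4}D_A'''+\gamma_0^2\,\eta_AD_A'\\&+\frac{\alpha_s}{2\pi}\sum_B\int_0^1dz\,\Big\{\bar z\,\big(P_A^B\ln\bar z-R_A^B\big)D_B[z]-z\,c_A^B\,\big(D_B[z]-D_A\big)\Big\}+O(\alpha_s^2)\end{aligned}}\tag{24}$$
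with
$$\eta_q=\frac7{64}+\rho\Big(\frac{\zeta_3}{2}-\frac{11}{32}\Big),\qquad\eta_g=\frac{\zeta_3}{2}-\frac{251}{1728}+\tau\Big(\frac{17}{72}-\frac{49}{216}\rho\Big).\tag{25}$$

Equations (2), (4) and (24) give the double differential distribution. The double logarithms and the hadronization are contained in $D_q$ and $D_g$. No expansion in $\ln u$ has been made, and neither the limiting spectrum nor a parton-hadron normalization factor has been used.

## 4. SMALL $x$: THE COMPLETE ORDER $\alpha_s$ COLOR CURRENT

On the plateau $\partial_\ell=O(\gamma_0)$ and the convolutions can be expanded. The integrals of appendix A turn (21) and (24) into
$$F_A^{(0)}=D_A+\frac{\zeta_2}{4}D_A''+\gamma_0^2\bar\kappa_AD_A,\qquad J_A=D_A+\frac{\zeta_2}{4}D_A''+\gamma_0^2\kappa_AD_A,\tag{26}$$
up to $O(\gamma_0^3)$, where
$$\bar\kappa_q=\frac{91}{144}-\frac{\zeta_2}{2}-\frac{7\rho}{36},\qquad\kappa_q=\bar\kappa_q+\frac{13}{12}(1-\rho),$$
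$$\bar\kappa_g=\frac{49}{144}-\frac{\zeta_2}{2}-\frac{\tau}{24}-\frac{\rho\tau}{72},\qquad\kappa_g=\bar\kappa_g-\frac{13}{24}\tau(1-\rho).$$

### 4.1 Eliminating the gluon spectrum

The relation between $D_q$ and $D_g$ belongs to the one-particle problem, which is solved at this order [7, 11]. We need it in local form, and (22) provides it.

Let $\Delta=D_q-\rho D_g$, and form the same combination of the two equations (22). The soft functions cancel, and so do the $1/z$ singularities. Expanding in $\ln z$ gives
$$\Delta'=\rho\gamma_0^2\Big[r_1D_g+d\,D_{g,\ell}-\frac23\tau\Delta+e\,D_g'\Big]+O(\gamma_0^4),\tag{27}$$
with
$$\begin{gathered}r_1=s_g-s_q,\qquad d=\zeta_2(1-\rho)-\frac{71}{72}+\frac58\rho+\frac{13}{18}\rho\tau,\\ e=\bar\kappa_g-\bar\kappa_q+\frac{K_q/\rho-K_g}{8N_c^2}=\frac{4\sigma-7}{72}.\end{gathered}\tag{28}$$

Equations (19) and (22) also give the MLLA equation $D'_{g,\ell}=\gamma_0^2(D_g-s_gD_{g,\ell})+O(\gamma_0^4)$. With its help, one checks by differentiation that (27) is solved by
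$$D_q=\rho\big[D_g+r_1D_{g,\ell}+r_2D_{g,\ell\ell}+e\gamma_0^2D_g\big]+O(\gamma_0^3),\qquad r_2=d+r_1\Big(s_g-\frac23\rho\tau\Big).\tag{29}$$
The homogeneous solution of (27) varies only as a power of $\alpha_s$. On the plateau it is asymptotically smaller than any power of $\gamma_0$ relative to $D_g$, and we drop it in this section.

### 4.2 The color current

Let $m_n^A=\int_0^1du\,u\ln^nu\;H^A(u,E\Theta)$. The energy fractions $m_0^A$ need two-loop evolution. For $m_1^A$ and $m_2^A$, the leading logarithmic values used in [2, 3] suffice.

We expand (4) in $\ln u$, insert (26), and invert (29). With $D\equiv D_q$,
$$F=\frac{\langle C\rangle}{C_F}D,\qquad\langle C\rangle=\langle C\rangle^0\Big(1+\frac{\zeta_2}{4}\frac{D''}{D}\Big)+\chi_1\frac{D_\ell}{D}+\chi_2\frac{D_{\ell\ell}}{D}+\chi_0\gamma_0^2+O(\gamma_0^3),\tag{30}$$
where
$$\begin{aligned}\langle C\rangle^0&=C_Fm_0^q+N_cm_0^g,\\ \chi_1&=C_Fm_1^q+N_c\,(m_1^g-r_1m_0^g),\\ \chi_2&=\tfrac12C_Fm_2^q+N_c\big[\tfrac12m_2^g-r_1m_1^g+(r_1^2-r_2)\,m_0^g\big],\\ \chi_0&=C_F\kappa_qm_0^q+N_c(\kappa_g-e)\,m_0^g-\tfrac13(N_c-C_F)\,(2\rho\,m_1^q-\tau\,m_1^g).\end{aligned}\tag{31}$$

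### 4.3 Comments

Keeping only $\langle C\rangle^0$ and $\chi_1$, with $r_1=0$, gives the color current of [2]. Reference [3] contains $r_1$, the moments $m_2^A$ and the part $d+r_1s_g$ of $r_2$. It also estimates, and then drops, an effect of the same type as the last term of $\chi_0$.

The other order $\alpha_s$ terms are absent there: $D''$, $\kappa_A$, $e$, the rest of $r_2$, and the next-to-leading part of $m_0^A$. Several of them are as large as the terms kept. For $n_f=3$,
$$r_2\approx0.51,\qquad\frac{\zeta_2}4\approx0.41,\qquad\kappa_q\approx0.32,\qquad\kappa_g\approx-0.66,\qquad e\approx-0.09 .$$
At the next order, $\eta_q\approx0.22$ and $\eta_g\approx0.52$.

In (30), the one-loop dependence on the process and on the jet definition only shifts $m_0^g$. It can be absorbed into the quark-gluon mixing parameter of [2].

For $e^+e^-$ annihilation with $\ln\Theta=O(1)$, the result relates two measurable quantities:
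$$F=D_q+\frac{\pi^2}{24}D_q''+\gamma_0^2\Big[\bar\kappa_q+\frac{1-\rho}{3}\ln\frac4{\Theta^2}\Big]D_q+O(\gamma_0^3).$$
Here $D_q$ is taken at the center of mass energy $E\Theta$, and $\bar\kappa_q\approx-0.28$.

## 5. THE INCLUSIVE $k_\perp$ DISTRIBUTION

For hadrons counted within an angle $\Theta_c\ll\Theta_0$ of the energy flow,
$$\frac{dN}{d\ln k_\perp}=\int_0^{\ln(E\Theta_c/k_\perp)}d\ell\;\frac{dF}{d\ln\Theta}\bigg|_{\Theta=k_\perp e^\ell/E},\tag{32}$$
with $F$ given by (4) and (24).

Differentiating $F$ costs no accuracy. From (10), (19) and (22), the leading term of the integrand is
$$\frac{dF}{d\ln\Theta}\simeq2\sum_{A,B}\int_0^1du\,uH^A(u,E\Theta)\int_0^1dz\;a(uzE\Theta)\,\bar z\,P_A^B(z)\,D_B[uz].\tag{33}$$
It is positive, of order $D'$ on the plateau and of order $aD$ at finite $x$.

The remainder of $F$ consists of terms such as $a^2D$, $aD''$ and $D''''$. Their coefficients depend on $\Theta$ only through the running coupling. The derivative therefore brings an extra $\partial_y$ or an extra $a$, just as it does for the leading term.

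The relative error on the double differential distribution is thus $O(\alpha_s^2)$. The same holds for (32) when the neighborhood of $x=1$ carries a negligible weight. The lower bound $\ell_{\min}$ of [2, 3], which protects the expansion in $\ln u$, is not needed.

## 6. CONCLUSION

From the factorization properties (I)–(III), we have obtained the double differential and inclusive $k_\perp$ distributions through relative order $\alpha_s^{3/2}$, at small and finite $x$. This is two orders in $\sqrt{\alpha_s}$ beyond MLLA, and one beyond the order that NMLLA treats in part.

The result has three limitations.

- It requires $k_\perp\gg\Lambda_{QCD}$ and $\Theta\ll\Theta_0$, and does not resum $\ln(1-x)$.
- It refers to the energy-flow axis of [1, 2], and does not include the recoil of an axis defined by the total jet momentum.
- At full accuracy it needs both $D_q$ and $D_g$. We have reduced it to the $e^+e^-$ spectrum alone only at small $x$ and through order $\alpha_s$.

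No comparison with data has been made here.

## APPENDIX

## A. THREE-PARTON DENSITIES AND COEFFICIENT FUNCTIONS

With the gluon labelled 3 in $q\bar qg$ states, the tree-level probabilities are
$$\frac{dW_q}{dx_1dx_2}=C_F\frac{x_1^2+x_2^2}{\bar x_1\bar x_2},\qquad\frac{dW_g}{dx_1dx_2}=\Big[\frac{N_c}{3}\,\frac{1+\sum_i\bar x_i^4}{\bar x_1\bar x_2\bar x_3}\Big]_{ggg}+\Big[2T_R\frac{\bar x_1^2+\bar x_2^2}{\bar x_3}\Big]_{q\bar qg}.$$

Single out a parton with energy fraction $z$, and write the other two fractions as $1-z\bar v$ and $1-zv$. Then $dx_1dx_2=z\,dz\,dv$. Its angles to the other two, and their mutual angle, are
$$t=\frac{v}{1-z\bar v},\qquad t'=\frac{\bar v}{1-zv},\qquad t_*=\frac{\bar z}{(1-zv)(1-z\bar v)}.$$
It is isolated when $v,\bar v>\bar z\,t_\Theta$.

The number density in $(z,v)$ of partons $B$, symmetrized in $v\leftrightarrow\bar v$, is $P_A^B/v\bar v$ plus a polynomial in $v$. We call $2R_A^B$ the integral of this polynomial over $v$, which gives (15). The label $B=q$ counts quarks and antiquarks.

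In $4-2\epsilon$ dimensions, $P\to P-\epsilon p$ and the phase space acquires the factor $(z^2\bar z\,v\bar v)^{-\epsilon}$. Minimal subtraction at $\mu=Q$ gives the known coefficient functions [17], for $z<1$:
$$c_A^B=P_A^B\ln(z^2\bar z)+p_A^B+R_A^B .$$
Energy conservation fixes their terms in $\delta(1-z)$, which are the subtractions in (9).

| $A\to B$ | $P_A^B$ | $p_A^B$ | $R_A^B$ | $\int_0^1dz\,\bar z\,(P\ln\bar z-R)$ |
|---|---|---|---|---|
| $q\to q$ | $C_F\frac{1+z^2}{\bar z}$ | $C_F\bar z$ | $-C_F\frac{z(4-z)}{2\bar z}$ | $-\frac79C_F$ |
| $q\to g$ | $C_F\frac{1+\bar z^2}{z}$ | $C_Fz$ | $-C_Fz$ | $(\frac{91}{36}-2\zeta_2)C_F$ |
| $g\to q$ | $2T_R(z^2+\bar z^2)$ | $4T_Rz\bar z$ | $-3T_Rz^2$ | $-\frac1{18}T_R$ |
| $g\to g$ | $2N_c\frac{(1-z\bar z)^2}{z\bar z}$ | $0$ | $-(\frac{11}6N_c-\frac23T_R)\frac{z^3}{\bar z}$ | $(\frac{49}{36}-2\zeta_2)N_c-\frac16T_R$ |

Section 4 also uses $\int_0^1dz\,z\,c_q^g=-\frac{13}3C_F$ and $\int_0^1dz\,z\,c_g^q=-\frac{13}6T_R$.

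## B. CALCULATION OF $I_A$ AND $K_A$

Since $\sum_jx_j=2$, only the species $B\ne A$ contributes to $K_A$:
$$K_A=2(C_B-C_A)\int_0^1dz\,z\,\big(R_A^B-P_A^B\ln\bar z\big).$$
The integral equals $\frac79C_F$ for $A=q$ and $\frac7{18}T_R$ for $A=g$.

For $I_A$, put $w=\ln(tt'/t_*)=\ln(v\bar v/\bar z)$. Over the resolved region,
$$\int\frac{dv}{v\bar v}\,w=\ln^2\bar z-2\zeta_2-L^2,\qquad\int\frac{dv}{v\bar v}\ln t_*=2\Big[{\rm Li}_2(z)+{\rm Li}_2\Big(-\frac z{\bar z}\Big)\Big]=-\ln^2\bar z .$$

**Quark source.** Single out the gluon. The density is $P_q^g/v\bar v-2C_Fz$ and the integrand is $\frac14N_cw+\frac12C_F\ln t_*$. One needs
$$\int_\delta^1dz\,P_q^g=-2C_F\Big(\ln\delta+\frac34\Big),\qquad\int_0^1dz\,P_q^g\ln^2\bar z=C_F\Big(4\zeta_3-\frac94\Big),$$
$$\iint dz\,dv\;2z\,w=\iint dz\,dv\;2z\ln t_*=-\frac12 .$$
Therefore
$$I_q=N_cC_F\Big[\zeta_2\Big(\ln\delta+\frac34\Big)+\zeta_3-\frac7{16}+\rho\Big(\frac{11}8-2\zeta_3\Big)\Big].$$

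**Gluon source, $ggg$.** Insert $1=\sum_i\bar x_i$ and use the symmetry among the gluons. The density becomes $\bar zP_g^g/v\bar v+N_cz^3(2v\bar v-4)$, whose only soft singularity is at $z=0$. The integrand is $\frac14N_c(w+2\ln t_*)$. One needs
$$\int_\delta^1dz\,\bar zP_g^g=-2N_c\Big(\ln\delta+\frac{11}{12}\Big),\qquad\int_0^1dz\,\bar zP_g^g\ln^2\bar z=N_c\Big(4\zeta_3-\frac{395}{432}\Big),$$
$$\iint dz\,dv\;z^3(2v\bar v-4)\,\{w,\ \ln t_*\}=\Big\{-\frac7{144},\ \frac{35}{48}\Big\}.$$
Therefore
$$I_{ggg}=N_c^2\Big[\zeta_2\Big(\ln\delta+\frac{11}{12}\Big)-\zeta_3+\frac{251}{432}\Big].$$

**Gluon source, $q\bar qg$.** Single out the quark, with $t=t_{q\bar q}$ and $t'=t_{qg}$. The density is $P_g^q/v+2T_Rz^2(v-2)$. By charge conjugation, the integrand can be taken as $\frac12(C_F-\frac12N_c)\ln t+\frac12N_c\ln t'$. One needs
$$\int\frac{dv}v\ln t=-\frac{L^2}2-{\rm Li}_2(z),\qquad\int\frac{dv}v\ln t'={\rm Li}_2(z)-\zeta_2,$$
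$$\int_0^1dz\,(z^2+\bar z^2)\,{\rm Li}_2(z)=\frac23\zeta_2-\frac{71}{108},\qquad\iint dz\,dv\;z^2(v-2)\,\{\ln t,\ \ln t'\}=\Big\{\frac14,\ \frac16\Big\}.$$
Therefore
$$I_{q\bar qg}=N_cT_R\Big[\frac{\zeta_2}3(1-2\rho)-\frac{17}{18}+\frac{49}{54}\rho\Big].$$

With $I_g=I_{ggg}+I_{q\bar qg}$, these results give (17) and (25).

## C. INDEPENDENT CHECKS

### C.1 The energy-energy correlator

Express $D_A$ through the $\overline{\rm MS}$ fragmentation functions. The one-loop kernel of (24) becomes
$$\bar z\,\big[P_A^B\ln(z\bar z)^2+p_A^B\big].$$
The process-dependent $R_A^B$ has canceled, as universality requires.

Integrating with the weight $z$ and summing over $B$ gives $-\frac{37}6C_F$ for a quark and $-\frac{449}{75}N_c-\frac{14}{25}T_R$ for a gluon. These are the one-loop jet constants of [5], in units of $\alpha_s/2\pi$.

### C.2 The two-loop splitting functions

The constant $e$ in (28) was obtained from tree-level integrals. It multiplies $aD_g'$, a term of the highest order kept in section 3, and can be compared with an explicit two-loop calculation.

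Take moments $\int d\ell\,e^{-\omega\ell}$ at fixed $Q$, so that $\partial_\ell\to\omega+\partial_y$. At lowest order $D_g'=4N_caD_g/\omega$. Equation (27) then predicts that the coefficient of $a^2D_g$ in $\frac12\Delta'$ has only the single pole
$$\frac{8C_FN_c\,(d+e)}{\omega}.$$

In fixed-order perturbation theory, this coefficient is the $\Delta g$ entry of $P^{(1)}+[c,P]$ in the basis $(\Delta,D_g)$, up to a regular running-coupling term. The two-loop time-like kernels [13] give
$$P^{(1)}_{\Delta g}=C_FN_c\Big[-\frac{8r_1}{\omega^2}+\frac{17+46\sigma}{9\omega}\Big]+O(1).$$
From appendix A,
$$P_{gg}\simeq\frac{2N_c}\omega,\qquad c_{gg}\simeq-\frac{4N_c}{\omega^2},\qquad P_{\Delta g}\simeq2C_F(r_1+d\,\omega),\qquad c_{\Delta g}\simeq-\frac{C_F}3(4+7\sigma),$$
so that
$$[c,P]_{\Delta g}=C_FN_c\Big[\frac{8r_1}{\omega^2}+\frac1\omega\Big(8d-\frac{8+14\sigma}3\Big)\Big]+O(1).$$
The double poles cancel. The single pole gives $e=(4\sigma-7)/72$, in agreement with (28) for every color structure.

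### C.3 The supersymmetric point

For $C_F=N_c=2T_R$, all $C_{ik}$ equal $N_c/2$. After symmetrization over the partons, $dW_q-dW_g=-2N_c\,dx_1dx_2$. The mean of $\ln t_{ik}$ over this flat distribution is $-\frac12$, so that $I_q-I_g=\frac38N_c^2$.

Equations (17) and (25) give the same value, since there $s_q=s_g$ and $\eta_g-\eta_q=\frac3{32}$.

## REFERENCES

[1] Yu.L. Dokshitzer, V.A. Khoze, A.H. Mueller and S.I. Troyan, *Basics of Perturbative QCD* (Éditions Frontières, 1991).

[2] R. Pérez-Ramos and B. Machet, hep-ph/0512236.

[3] F. Arleo, R. Pérez-Ramos and B. Machet, arXiv:0707.3391; R. Pérez-Ramos, F. Arleo and B. Machet, arXiv:0712.2212.

[4] W. Ochs and R. Pérez-Ramos, arXiv:0807.1082.

[5] L.J. Dixon, I. Moult and H.X. Zhu, arXiv:1905.01310.

[6] M. Gonzalez, K. Lee and I. Moult, arXiv:2609.16114.

[7] A. Vogt, arXiv:1108.2993; C.-H. Kom, A. Vogt and K. Yeats, arXiv:1207.5631.

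[8] D. Neill and F. Ringer, arXiv:2003.02275; D. Neill, arXiv:2010.02934.

[9] C.-H. Chang, H. Chen, D. Simmons-Duffin and H.X. Zhu, arXiv:2506.06431.

[10] Z. Wang, arXiv:2612.44706.

[11] Z. Wang, arXiv:2612.50861.

[12] R. Medves, A. Soto-Ontoso and G. Soyez, arXiv:2205.02861 and arXiv:2212.05076.

[13] W. Furmanski and R. Petronzio, Phys. Lett. B 97 (1980) 437; R.K. Ellis, W.J. Stirling and B.R. Webber, *QCD and Collider Physics* (Cambridge University Press, 1996), chapter 6.

[14] J.C. Collins, D.E. Soper and G. Sterman, hep-ph/0409313; C.W. Bauer, D. Pirjol and I.W. Stewart, hep-ph/0109045.

[15] J.G.M. Gatheral, Phys. Lett. B 133 (1983) 90; J. Frenkel and J.C. Taylor, Nucl. Phys. B 246 (1984) 231.

[16] Ya.I. Azimov, Yu.L. Dokshitzer, V.A. Khoze and S.I. Troyan, Phys. Lett. B 165 (1985) 147.

[17] G. Altarelli, R.K. Ellis, G. Martinelli and S.-Y. Pi, Nucl. Phys. B 160 (1979) 301; S. Moch and A. Vogt, arXiv:0709.3899; A.A. Almasy, S. Moch and A. Vogt, arXiv:1107.2263.
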